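\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ls}{\Lambda^{s,\infty}_0(\Omega)}
\newcommand{\Res}{\mathscr R}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal Lagrange multipliers without monotonicity]{Nonlocal Lagrange multipliers without ellipticity or monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
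We show that the Monge--Kantorovich equations with the constraint $|D^su|\le g$ on the Riesz fractional gradient, $0<s\le1$, have a generalised solution for every operator
\[
-D^s\cdot\bs a(x,u,D^su)+\bs b(x,u)\cdot D^su+c(x,u)
\]
with integrable Carath\'eodory coefficients. No monotonicity, ellipticity or coercivity is required of $\bs a$. The domain is any bounded open set, and $g$ is any measurable function between two positive constants. In particular, the existence theorem of Azevedo, Rodrigues and Santos, proved for linear operators with a nonnegative matrix, holds for an arbitrary matrix. The proof combines convex integration with a sequence of auxiliary monotone variational inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be bounded and open. Given a matrix $A=A(x)$, a threshold $g$ and a source $f$, the model for this paper is the problem of finding $u$ and $\lambda$ with
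\begin{align}
&-D\cdot(ADu+\lambda Du)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\\
&|Du|\le g,\qquad\lambda\ge0,\qquad\lambda(|Du|-g)=0\ \text{ in }\Omega.
\end{align}
With $g=1$, the choice $A=I$ gives elastoplastic torsion, whose multiplier was studied by Br\'ezis \cite{B}, and $A=0$ gives the Monge--Kantorovich equations of mass transfer \cite{EG}. For a measurable threshold, Azevedo and Santos \cite{AS} found the multiplier among the charges, that is, in the dual of $L^\infty$.

Constraints on the Riesz fractional gradient $D^s$ of \cite{SS,CS} were treated for coercive operators in \cite{RS,ARS1}. The closest earlier result is Theorem 4.1 of Azevedo, Rodrigues and Santos \cite{ARS}. It provides a potential $u$ and a charge $\lambda$ for linear operators with principal part $-D^s\cdot(AD^su)$, with integrable coefficients and data, under the condition
\begin{equation}\label{sign}
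A(x)\xi\cdot\xi\ge0\qquad\text{for all }\xi\in\R^d\text{ and a.e. }x.
\end{equation}

Condition \eqref{sign} makes the operator pseudo-monotone. Monotonicity in the gradient plays the same part in the classical theory \cite{LL,HS} and in its fractional version \cite{CR}. Without it, limits of solutions need not be solutions and the energy need not have a minimiser (see Remark \ref{example}). Some non-monotone equations have been solved by convex integration, for instance in \cite{Z,KY,LY}. These works concern local equations without constraint, under structural hypotheses on the flux.

Here we prove that \eqref{sign} can be dropped, with nothing in its place, and that the principal part need not be linear. We solve
\begin{align}
&-D^s\cdot\big(\bs a(x,u,D^su)+\lambda D^su\big)+\bs b(x,u)\cdot D^su+c(x,u)=0\ \text{ in }\Omega,\label{P1}\\
&|D^su|\le g,\qquad\lambda\ge0,\qquad\lambda(|D^su|-g)=0,\label{P2}
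\end{align}
with $u=0$ outside $\Omega$, for \emph{every} Carath\'eodory field $\bs a$ with integrable bounds, in all dimensions and for all $0<s\le1$ (Theorem \ref{main}). In the linear case $A(x)$ may be negative definite or indefinite, and its type may change in an arbitrary measurable way.

The usual scheme of convex integration does not apply. Measurable data leave no open set in which to oscillate freely. For $s<1$ a local perturbation alters $D^su$ everywhere. Moreover, a measurable threshold confines $D^su(x)$ to a convex set $C(x)$ that need not be a ball. We therefore solve a new monotone problem in the whole domain after each oscillation. The earlier steps are remembered through finitely many inequalities which are stable under weak convergence.

Several ingredients are borrowed. The directions of oscillation are those of compensated compactness \cite{T}. Laminates, and the passage from controlled weak convergence to strong convergence, are used as in \cite{MS}. Monotone graphs are built one point at a time, as in \cite{Mi}. Continuity in a parameter is obtained by partitioning the domain, as in \cite{BC}. The intrinsic distance of a measurable constraint goes back to \cite{DP}.

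Section \ref{sec2} sets up the function spaces and shows how to insert oscillations without violating the constraint. Section \ref{sec3} is finite dimensional and contains the geometry of the proof. In Section \ref{sec4} we solve the variational inequality associated with \eqref{P1}--\eqref{P2}. In Section \ref{sec5} we obtain the multiplier and discuss the linear case.

\section{The functional framework}\label{sec2}

Throughout, $d\ge1$, $0<s\le1$, $\Omega\subset\R^d$ is bounded and open, and $g$ is measurable with
\begin{equation}\label{g}
0<g_*\le g\le g^*\quad\text{a.e. in }\R^d.
\end{equation}
Functions on $\Omega$ are extended by zero. We write $B_r$ for the closed ball of centre $0$ and radius $r$, and $M$ for constants that may change from line to line.

For $s<1$ we have $D^su=D(I_{1-s}*u)$, where $I_{1-s}$ is the Riesz kernel. The space $\Lambda^{s,p}_0(\Omega)$ is the completion of $C_c^\infty(\Omega)$ for the norm $\|D^su\|_{L^p(\R^d)}$, and
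\[
\Ls=\Big\{u\in\bigcap_{1<p<\infty}\Lambda^{s,p}_0(\Omega):D^su\in L^\infty(\R^d)^d\Big\}.
\]
With the norm $\|D^su\|_{L^\infty(\R^d)}$ this is a Banach space, embedded continuously in each $\Lambda_0^{s,p}(\Omega)$ and compactly in $C(\overline\Omega)$, see \cite[Section 2]{ARS}. For $s=1$ we put $I_0*u=u$, and $\Ls$ consists of the Lipschitz functions on $\R^d$ that vanish outside $\Omega$. The convex set
\[
\K=\{v\in\Ls:|D^sv|\le g\text{ a.e. in }\R^d\}
\]
carries the topology of uniform convergence.

\begin{lemma}\label{compact}
The set $\K$ is compact, and $|D^sv(x)|\le M(1+|x|)^{-d-s}$ for $v\in\K$. If $u_n\to u$ in $\K$, then $D^su_n\to D^su$ weakly$^*$ in $L^\infty(\R^d)^d$ and a.e. in $\R^d\setminus\Omega$.
\end{lemma}

\begin{proof}
The case $s=1$ is classical, so let $s<1$. Compactness and weak convergence follow from the embeddings above. The decay follows by differentiating the kernel away from $\Omega$.

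A function $w\in C_c^\infty(\R^d)$ is the convolution of $D^sw$ with a multiple of $x|x|^{s-d-1}$, see \cite{SS,CS}. The difference between this kernel and its translate by $h$ has $L^1$ norm $M|h|^s$, and it lies in $L^{p'}$ for $p>d/s$. By density, the functions $w_n=u_n-u$ are uniformly $s$-H\"older. Hence $|w_n(y)|\le M\dist(y,\R^d\setminus\Omega)^s$.

For a mollifier $\varrho_\eps$, scaling gives $|D^s\varrho_\eps(x)|\le M|x|^{-d-s}$. Since $\varrho_\eps*D^sw_n=w_n*D^s\varrho_\eps$, we obtain
\[
|D^sw_n(x)|\le M\int_\Omega\frac{|w_n(y)|}{|x-y|^{d+s}}\,dy\quad\text{for a.e. }x.
\]
By Fubini's theorem, $\dist(y,\R^d\setminus\Omega)^s|x-y|^{-d-s}$ is integrable over $x\notin\Omega$, $y\in\Omega$. Dominated convergence then applies for a.e. $x\notin\Omega$.
\end{proof}

\begin{lemma}\label{transfer}
Let $S_0\subset\Omega$ be compact. There is a bounded linear map $E$, from the Lipschitz functions supported in $S_0$ into $\Ls$, such that
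\[
\|D^sE\phi-D\phi\|_\infty\le M\|\phi\|_\infty,\qquad\|E\phi\|_\infty\le M\|\phi\|_\infty^s\|D\phi\|_\infty^{1-s}.
\]
\end{lemma}

\begin{proof}
For $s=1$ take the identity. For $s<1$ let $\psi=(-\Delta)^{(1-s)/2}\phi$. The singular integral defining $\psi$ converges absolutely and obeys the second bound, and $D^s\psi=D\phi$. Put $E\phi=\zeta\psi$, where $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $S_0$. The function $(1-\zeta)\psi$ is smooth, with gradient bounded by $M\|\phi\|_\infty(1+|x|)^{-d-1}$. This gives the first bound. Mollification shows that $E\phi\in\Ls$.
\end{proof}

Let $\mathscr F$ be the set of Lipschitz functions $f$ on $\R^d$ with $|Df|\le g$ a.e. Choose a sequence $f_i\in\mathscr F$ whose gradients are dense in $\{Df:f\in\mathscr F\}$ for the norm of $L^1(\Omega)$. The \emph{effective constraint} is the measurable family of symmetric convex sets
\[
C(x)=\overline{\co}\,\{Df_i(x):i\ge1\}.
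\]
For each $f\in\mathscr F$ we have $Df\in C$ a.e. in $\Omega$. Hence $B_{g_*}\subset C(x)\subset B_{g^*}$, and $D^sv\in C$ a.e. in $\Omega$ for $v\in\K$. Conversely, fine oscillations with values in $C(x)$ are almost admissible.

\begin{lemma}\label{insert}
Let $0<\delta<1$ and $w\in(1-\delta)\K$. Let $\phi_k$ be smooth functions, supported in a compact set $S_0\subset\Omega$, which tend to zero uniformly. Suppose that each point $x$ of a measurable set $S\subset\Omega$ has a neighbourhood, independent of $k$, on which $D^sw(x)+D\phi_k(\cdot)\in C(x)$.

Then for every $\eta>0$ there are $\theta>0$, a set $S'\subset S$ with $|S\setminus S'|<\eta$ and, for large $k$, Lipschitz functions $\psi_k$ supported in $S_0$, such that $\|\psi_k\|_\infty\le\|\phi_k\|_\infty$ and
\[
|D^sw+D\psi_k|\le(1-\theta)g\ \text{ a.e. in }\R^d,\qquad|D\psi_k-D\phi_k|\le\eta\ \text{ a.e. in }S'.
\]
\end{lemma}

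\begin{proof}
The distance $\mathsf d(x,x')=\sup_{f\in\mathscr F}(f(x')-f(x))$ is equivalent to the Euclidean one. Its $1$-Lipschitz functions are exactly those of $\mathscr F$, because $\mathscr F$ is closed under maxima, minima, addition of constants and locally uniform limits.

Put $W=I_{1-s}*w$ and $W_k=W+\phi_k$, and fix a small $\theta>0$. Let $x\in S$ be a point where $W$ and all the $f_i$ are differentiable. For $x'$ near $x$ we have, uniformly in $k$,
\[
|W_k(x')-W_k(x)|\le\max_{\xi\in C(x)}\xi\cdot(x'-x)+o(|x'-x|)\le(1+\theta)\,\mathsf d(x,x').
\]
Choose $r>0$ and $S'$, with $|S\setminus S'|<\eta$, so that this holds for $x\in S'$ and $|x'-x|<r$. For large $k$ the same bound holds whenever $|x'-x|\ge r$. It also holds if $x,x'\notin S_0$.

By McShane's extension, $W_k$ agrees on $S'\cup(\R^d\setminus S_0)$ with some $\widetilde W_k\in(1+\theta)\mathscr F$, which we truncate between $W\pm\|\phi_k\|_\infty$. If $\theta$ is small, $\psi_k=(1-2\theta/\delta)(\widetilde W_k-W)$ has the required properties.
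\end{proof}

\section{Laminates compatible with the constraint}\label{sec3}

In this section $x$ and $u$ are frozen. Let $\mathscr P$ be the space of pairs $\pi=(a,C)$, where $a:B_{g^*}\to\R^d$ is continuous and $C$ is compact and convex, with $B_{g_*}\subset C\subset B_{g^*}$. It is metrised by the uniform and Hausdorff distances. We usually omit $\pi$ from the notation.

A \emph{state} is a pair $z=(\xi,\sigma)\in\R^d\times\R^d$ of a gradient and a flux. We write likewise $z'=(\xi',\sigma')$, $z_0=(\xi_0,\sigma_0)$, and so on. We say that $z$ lies \emph{above} $\xi$ and, once a direction $e$ is fixed, that $\sigma\cdot e$ is its \emph{level}.

Put $q(z)=\xi\cdot\sigma$. A segment $[z,z']$ is \emph{null} if $q(z-z')=0$. Every function $q(\cdot-z_0)$ is affine on null segments. A set is \emph{lamination convex} if it contains the null segments joining its points. Its fibres are then convex. A \emph{laminate} is a probability measure obtained from a Dirac mass by finitely many splittings along null segments, each preserving the barycentre. The barycentres of the laminates supported in a given set form a lamination convex set.

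For $\xi\in C$ let $\rho(\xi)=\dist(\xi,\partial C)$, which is concave, and define
\begin{align*}
\gamma_0(z)&=\max_{v\in C}\sigma\cdot(v-\xi),&\gamma(z)&=\gamma_0(\xi,\sigma-a(\xi)),\\
\mu(z)&=\max_{v\in C}\rho(v)\,(\sigma-a(v))\cdot(v-\xi),&\omega(\xi)&=\rho(\xi)\,\mu(\xi,a(\xi)).
\end{align*}
These functions are nonnegative and continuous in $(\pi,z)$. Both $\gamma_0$ and $\mu$ are convex on null segments, and
\begin{equation}\label{coer}
\rho(v)|\sigma|\le\gamma_0(z)+\sigma\cdot(\xi-v)\qquad\text{for }v\in C.
\end{equation}
The states that we want to reach form the set
\[
\Gamma=\{\gamma=0\}=\{(\xi,a(\xi)+\bs n):\xi\in C,\ \bs n\text{ in the normal cone of $C$ at }\xi\}.
\]
Adding a normal vector to the flux does not increase $\gamma_0$, $\gamma$, $\mu$, or $-q(\cdot-z_0)$ when $\xi_0\in C$. The open set $O=\{\omega>0\}\subset\inte C$ is the set of interior points at which monotonicity fails.

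We need a hull of $\Gamma$ that survives perturbations. Call a family of sets $W_\pi\subset O_\pi\times\R^d$, $\pi\in\mathscr P$, \emph{stable} if it has the following property. Whenever $z\in W_\pi$ and $\xi_n\to\xi$, there are, for large $n$, states $z_n\in H_n$ above $\xi_n$ with $z_n\to z$, in each of these two situations:
\begin{enumerate}
\item[(S1)] $H_n=W_{\pi_n}$, where $\pi_n\to\pi$.
\item[(S2)] The sets $H_n$ are lamination convex, and each point of $\Gamma_\pi\cap\overline{W_\pi}$ is a limit of points of $H_n$. Moreover, $H_n$ contains the graph of a continuous map $a_n$, and on each compact subset of $O_\pi$ the maps $a_n$ are eventually defined and converge uniformly to $a$.
\end{enumerate}
The graphs of $a$ above $O$ form a stable family. Stability is preserved by unions and by taking the closed convex hull of each fibre. So there is a largest stable family, and its fibres are closed and convex. We denote by $V=V_\pi$ its union with the graph of $a$ above $\inte C$, and by $V(\xi)$ the fibres of $V$.

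By (S1), $V(\xi)$ is lower semicontinuous in $(\pi,\xi)$. By (S2), $V$ lies in every closed lamination convex set containing $\Gamma$. Hence, for $z\in V\cup\Gamma$ and $\xi_0\in C$,
\begin{equation}\label{bounds}
\gamma_0(z)\le2g^*\|a\|_\infty,\qquad q(z-z_0)\ge\min_{v\in C}(a(v)-\sigma_0)\cdot(v-\xi_0).
\end{equation}
The last minimum vanishes if $\mu(z_0)=0$. By \eqref{coer} the fibres of $V$ are locally uniformly bounded, and we put $h(\xi,e)=\max_{\sigma\in V(\xi)}\sigma\cdot e$.

We shall often use a consequence of lower semicontinuity: a relatively open subset of the part of $V$ above a segment is connected if all its fibres are nonempty and convex.

A level is \emph{regular} for a line of direction $e$ if, on the chord cut out by $C$, it is neither a local extreme value nor an endpoint value of $a\cdot e$. All but countably many levels are regular.

\begin{lemma}\label{segment}
Let $z\in V$ with $\xi\in O$, and let $z'\in V\cup\Gamma$. Suppose that they have the same level $c$ in the direction $e=\xi'-\xi\ne0$, and that either
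\begin{enumerate}
\item[(i)] $V(\xi)$ has levels on both sides of $c$, or
\item[(ii)] $z,z'\in\Gamma$ and $c$ is regular for the line through $\xi$ and $\xi'$.
\end{enumerate}
Then the open segment $(z,z')$ is contained in $V$.
\end{lemma}

\begin{proof}
In both cases $V$ has states of level larger than $c$ above points of the line arbitrarily near $\xi$. If some $\zeta\in(\xi,\xi')$ were outside $O$, then \eqref{bounds} with $z_0=(\zeta,a(\zeta))$ would give $c<a(\zeta)\cdot e\le\sigma'\cdot e=c$. So these open segments lie above $O$. Add all of them, for all $\pi$, to the largest stable family. It suffices to prove that the resulting family $W$ is stable.

Take a state of $(z,z')$ above $\zeta$, and let $\zeta_n\to\zeta$. In situation (S2) there are $z_n'\in H_n$ tending to $z'$, since $z'$ belongs either to the largest stable family or to $\Gamma\cap\overline W$. In situation (S1) there are such $z'_n$ in $V_{\pi_n}$ if $z'\in V$. If $z'=(\xi',a(\xi')+\bs n)\in\Gamma$, we find them in $\Gamma_{\pi_n}$ by projecting $\xi'+\bs n$ onto $C_n$. On the line through $\zeta_n$ and $\xi_n'$ choose $\xi_n\to\xi$. Put $e_n=\xi_n'-\xi_n$ and $c_n=\sigma_n'\cdot e_n$, so that $c_n\to c$.

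In case (i), approximate above $\xi_n$ the state $z$ and two states of its fibre with levels on opposite sides of $c$. A convex combination gives states $z_n\to z$ of level $c_n$. In situation (S1) they again satisfy (i).

In case (ii), $a\cdot e-c$ changes sign along the line in every neighbourhood of $\xi$. The intermediate value theorem gives states $z_n\to z$ of level $c_n$, on the graph of $a_n$ above the new line. In situation (S1) we first move $z_n'$ in $\Gamma_{\pi_n}$, above that line, so that $c_n$ becomes regular and still $z_n'\to z'$. This is done by the same argument if $\xi'$ is interior, and by rescaling the normal vector, which is nonzero, if $\xi'\in\partial C$.

In all cases $(z_n,z_n')\subset H_n$, and its point above $\zeta_n$ is the required approximation.
\end{proof}

The hull is monotone in a weak sense, and strictly so wherever $a$ is not monotone.

\begin{lemma}\label{strict}
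Let $\xi,\zeta\in\inte C$ and $e=\zeta-\xi\neq0$. Then
\begin{enumerate}
\item[(a)] $h(\xi,e)\le h(\zeta,e)$;
\item[(b)] $h(\zeta,e)+h(\xi,-e)>0$ if $\xi\in O$ or $\zeta\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise take a regular level $c$ with $h(\zeta,e)<c<h(\xi,e)$. Above the half-line $\zeta+[0,\infty)e$ the set $\Gamma$ is connected. Its levels are unbounded above, since nonzero normals at the exit point satisfy $\bs n\cdot e>0$. So it contains a state $z'$ of level $c$. If $a(\xi)\cdot e<c$, apply Lemma \ref{segment}(i) at $\xi$. If not, $a\cdot e=c$ at a point of $[\xi,\zeta)$. This point lies in $O$ because $a(\zeta)\cdot e<c$, and Lemma \ref{segment}(ii) applies. In both cases $V(\zeta)$ has the level $c$, a contradiction.

(b) By symmetry let $\xi\in O$. If (b) fails, then by (a) all the states of $V$ above $[\xi,\zeta]$ have the same level $c$. Since $\xi\in O$, there is $e'$ with $\xi+e'\in\inte C$ and $a(\xi+e')\cdot e'<a(\xi)\cdot e'$. By (a), $\sigma\cdot e'$ is not constant on $V(\xi)$, so $e$ and $e'$ are independent.

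To a state $(\xi+re'+te,\sigma)$ assign the coordinates $r$, $t$, $X=\sigma\cdot e'$ and $Y=\sigma\cdot e-c$. By lower semicontinuity there are $0<\eps<1$ and an open interval $J$ such that $X$ takes every value of $J$ on each fibre with $|r|<\eps$ and $0<t<\eps$. Consider the states of these fibres with $X\in J$. If two of them have the same $t$ and $X$, and $r>0>r'$, then Lemma \ref{segment}(i) joins them inside $V$. As $Y=0$ for $r=0$, we get $Y/r=Y'/r'$. Thus all these states satisfy
\begin{equation}\label{surface}
Y=r\,m(t,X)
\end{equation}
for some function $m$. It is affine in $X$, by convexity of the fibres, and continuous, by their lower semicontinuity.

For small $\delta\ne0$ there are, as in (a), bounded states $z_\delta\in\Gamma$ with coordinates $(0,T_\delta,X_\delta,\delta)$. Here $T_\delta\ge1$ if $\delta>0$, and $T_\delta\le0$ if $\delta<0$. On \eqref{surface},
\[
q(z-z_\delta)=rP_\delta(t,X)+\delta(T_\delta-t),\qquad P_\delta(t,X)=X-X_\delta+(t-T_\delta)m(t,X).
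\]
Let $\delta\to0$ with a fixed sign, along a sequence for which $T_\delta\to T$ and $X_\delta\to X_0$. Let $P$ be the limit of $P_\delta$.

Take $(t,X)$ with $\partial_XP(t)\ne0$ and $P(t,X)\ne0$. For small $\delta$, a state $z\in V$ with these coordinates and $r=-\delta(T_\delta-t)/P_\delta(t,X)$ satisfies $q(z-z_\delta)=0$. Condition (i) of Lemma \ref{segment} holds, because $r\,\partial_XP_\delta\neq0$. So a fixed initial fraction of $[z,z_\delta]$ satisfies \eqref{surface}. Since $q(\cdot-z_\delta)$ vanishes on this segment, $P_\delta$ is constant along that fraction. In the limit,
\[
P\big(t+\theta(T-t),X+\theta(X_0-X)\big)=P(t,X)\quad\text{for small }\theta\ge0.
\]

Comparing two values of $X$, we see that the continuous function $(T-t)\partial_XP(t)$ is constant on a one-sided neighbourhood, on the side of $T$, of every point where it is nonzero. It therefore takes at most one nonzero value, and so it equals a constant $\kappa$ on $(0,\eps)$. This means that
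\[
\partial_Xm(t)=\frac1{T-t}-\frac{\kappa}{(T-t)^2}.
\]
The two signs of $\delta$ give two such formulas, one with $T\ge1$ and one with $T\le0$. This is impossible, since rational functions with different poles cannot agree on an interval.
\end{proof}

By Michael's theorem \cite{M}, a lower semicontinuous map on a metric space, with nonempty closed convex values in $\R^d$, has a sequence of continuous selections which is dense in every value. Let $\beta_1=a,\beta_2,\dots$ be such a sequence for $(\pi,\xi)\mapsto V(\xi)$, and let $\beta=\sum_l2^{-l}\beta_l$. If $\beta(\xi)\cdot e=h(\xi,e)$, then the level is constant on $V(\xi)$. So, by Lemma \ref{strict}, every state with $\xi_0\in O$ and $\sigma_0\in(1-t)V(\xi_0)+t\beta(\xi_0)$, $0<t\le1$, satisfies
\begin{equation}\label{central}
\max_{\sigma\in V(\xi)}q(z-z_0)>0\qquad\text{for all }\xi\in\inte C\setminus\{\xi_0\}.
\end{equation}

\begin{lemma}\label{cone}
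Let $z_0\in V$, $\xi\in\inte C$ and $e=\xi-\xi_0\ne0$. Let $Z\subset V$ be a connected set above $\xi+[0,\infty)e$, containing a state above $\xi$ with $q(\cdot-z_0)<0$. Suppose that $Z$ also contains either a state with $q(\cdot-z_0)\ge0$, or a sequence along which $\rho\to0$ and $\gamma\to0$.

Then there is a state $z'$, in $\overline Z$ or obtained from a point of $\overline Z$ by adding a normal, such that $[z_0,z']$ is null and its point above $\xi$ belongs to $V$.
\end{lemma}

\begin{proof}
Let $c$ be the level of $z_0$. By \eqref{coer}, the states of $V\cup\Gamma$ above the half-line with level at most $c$ are bounded. If all the levels of $Z$ are below $c$, then $Z$ has a limit point in $\Gamma$ above $\partial C$, and we adjoin to $Z$ a half-line of normals issuing from it. So we may assume that $Z$ has all the levels slightly below $c$.

By Lemma \ref{strict}(a) in the direction $-e$, the fibre $V(\xi_0)$ has a level below $c$. Hence it has states arbitrarily near $z_0$, of level below $c$, which satisfy Lemma \ref{segment}(i). Join them to states of $Z$ of the same level and pass to the limit, using that $V(\xi)$ is closed.
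\end{proof}

\begin{lemma}\label{anchor}
Let $\pi$ range over a compact subset of $\mathscr P$, and let $\eps>0$.
\begin{enumerate}
\item[(a)] There is $\omega_0>0$ such that, above every $\xi\in\inte C$ with $\omega(\xi)\le\omega_0$, some $z\in V$ has $\gamma(z)<\eps$ and $\mu(z)<\eps$.
\item[(b)] There is $\kappa>0$ with the following property. If $z_0\in V$ and $\mu(z_0)\le\kappa$, then above every $\xi\in\inte C$ there is $z\in V$ with $q(z-z_0)\ge0$, for which $q(z-z_0)\ge\kappa$ or $\mu(z)\le\eps$.
\item[(c)] Let $(\pi,z_0)$ range over a compact set on which $z_0\in V$ and \eqref{central} holds. There is $\kappa>0$ such that above every $\xi\in\inte C$ there is $z\in V$ with $q(z-z_0)\ge0$, for which $q(z-z_0)\ge\kappa$ or $|z-z_0|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\mu(\xi,a(\xi))<\eps$, take $\sigma=a(\xi)$. Otherwise $\rho(\xi)\le\omega_0/\eps$, so it suffices to treat small $\rho(\xi)$.

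Fix $\delta>0$. Let $v_1,\dots,v_N$ be the points of a fine cubic lattice that lie in $C$ and have $\rho\ge\delta/2$. Put $z_i=(v_i,a(v_i))$ and
\[
E_k(z)=\max\{\gamma(z),-q(z-z_1),\dots,-q(z-z_k)\}.
\]
Every $v\in C$ with $\rho(v)\ge\delta$ is a convex combination of neighbouring $v_i$. The other points $v$ contribute at most $M\delta$ to $\mu$, by \eqref{bounds}. So $\mu\le g^*E_N+\eps/2$ on $V$, if $\delta$ and the mesh are small. The number $N$ is bounded uniformly in $\pi$. It remains to prove by induction that
\[
\min_{V(\xi)}E_k\le m_k(\rho(\xi)),
\]
where $m_k$ is continuous, nondecreasing and independent of $\pi$, with $m_k(0)=0$.

We take $m_0=0$. Since $E_k$ is bounded on $V$, we may suppose that $\rho(\xi)\le\delta/4$. Let $Z$ be the set of states of $V$ above $\xi+[0,\infty)(\xi-v_k)$ with $E_{k-1}<m_{k-1}(\rho)+\rho$. If one of them lies above $\xi$ and has $q(\cdot-z_k)\ge0$, we are done. Otherwise Lemma \ref{cone} gives a state $z=\theta z_k+(1-\theta)z'\in V$ above $\xi$, on a null segment.

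By concavity, $\theta\le2\rho(\xi)/\delta$ and $\rho(\xi')\le2\rho(\xi)$. The functions $q(\cdot-z_i)$ are affine on the segment, and $\gamma_0(\,\cdot-(0,a(\xi)))$ is convex on it. Therefore
\[
E_k(z)\le m_{k-1}(2\rho(\xi))+2\rho(\xi)+M\theta+2g^*|a(\xi)-a(\xi')|.
\]
As $|\xi-\xi'|\le2g^*\theta$, this completes the induction.

(b) Take $\omega_0$ from (a) for $\eps/2$. We claim that there is $\kappa_1>0$ such that, for every $\eta>0$,
\begin{equation}\label{two}
\min_{V(\zeta)}q(\cdot-z_0)\ge-\eta,\qquad\max_{V(\zeta)}q(\cdot-z_0)\ge\kappa_1\qquad\text{if }\omega(\zeta)\ge\omega_0,
\end{equation}
as soon as $\mu(z_0)$ is small enough.

Argue along a sequence for which $\mu(z_0)\to0$ and $(\pi,\zeta)$ converges. If $|\sigma_0|\to\infty$, both sides tend to $+\infty$ by \eqref{coer}. Otherwise we may suppose that $z_0\to z_*$, with $\mu(z_*)=0$. The first inequality then follows from \eqref{bounds}. In the limit $\zeta\in O$, so $e=\zeta-\xi_*\ne0$, because $\mu(z_*)=0$ forces $\sigma_*=a(\xi_*)$ and $\xi_*\notin O$ when $\xi_*$ is interior. By \eqref{bounds} and Lemma \ref{strict}(b),
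\[
\sigma_*\cdot e\le-h(\zeta-e/2,-e)<h(\zeta,e).
\]
Lower semicontinuity now proves the claim.

Choose $t\in(0,1)$ with $t\mu\le\eps/2$ on $V$. Then choose $\kappa\le\min\{\eps,\kappa_1\}$ so that \eqref{two} holds with $\eta=t\kappa_1$. If $\omega(\xi)\ge\omega_0$, use \eqref{two}. If $\xi=\xi_0$, take $z=z_0$. Otherwise follow the half-line $\xi+[0,\infty)(\xi-\xi_0)$ up to the first point $\zeta$ with $\omega(\zeta)=\omega_0$, or up to $\partial C$ if there is none. Let $Z$ be the connected set of states of $V$ above this piece with $\mu<\eps$.

In the first case, combine the state of (a) above $\zeta$ with the maximiser in \eqref{two}, with weights $1-t$ and $t$. This gives a state of $Z$ with $q(\cdot-z_0)\ge0$. In the second case, (a) gives a sequence in $Z$ with $\rho\to0$ and $\gamma\to0$. So either $Z$ already contains a suitable state above $\xi$, or Lemma \ref{cone} provides one, since $\mu$ is convex on null segments.

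(c) By lower semicontinuity and compactness there is a uniform $t_1\in(0,\rho(\xi_0)/2]$ such that $V(\zeta)$ meets $\{|\sigma-\sigma_0|<\eps/2\}$ whenever $|\zeta-\xi_0|\le t_1$. Let $0<|\xi-\xi_0|\le t_0<t_1$. Consider the half-line of Lemma \ref{cone} up to distance $t_1$ from $\xi_0$. Let $Z$ consist of the states of $V$ above it with $|\sigma-\sigma_0|<\eps/2$, together with the whole last fibre.

That fibre has a state with $q(\cdot-z_0)\geq0$, by Lemma \ref{strict}(a). So, directly or by Lemma \ref{cone}, there is $z\in V$ above $\xi$ with $q(z-z_0)\ge0$ and $|\sigma-\sigma_0|\le\max\{\eps/2,Mt_0/t_1\}$. Fix $t_0$ so small that this implies $|z-z_0|\le\eps$.

The maximum in \eqref{central} is lower semicontinuous, so it is at least some $\kappa>0$ when $|\xi-\xi_0|=t_0$. By Lemma \ref{strict}(a), the same is true when $|\xi-\xi_0|\ge t_0$.
\end{proof}

We call \emph{cut} a function
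\begin{equation}\label{cut}
\Psi(z)=\varphi(\xi)-\sigma\cdot(\xi-v),\qquad\varphi\text{ affine},\quad v\in\inte C,
\end{equation}
and we identify it with $(\varphi,v)$. Cuts are affine on null segments and bounded above on $V$. A tuple $\vartheta=(\pi,\Psi_1,\dots,\Psi_N)$ is \emph{compatible} if above every $\xi\in\inte C$ some $z\in V$ satisfies $\Psi_i(z)\le0$ for all $i$.

The next result is the core of the construction. It provides states of two kinds. Where $\chi=1$, they are close to $\Gamma$ on average and can be held almost fixed from then on. Where $\chi=0$, they may move later, but only to states at which $\mu$ is small.

\begin{proposition}\label{core}
Let $\vartheta$ range over a compact set of compatible tuples, and let $\eps>0$. There are a constant $K$, a function $\chi(\xi)\in[0,1]$, compact convex sets $G(\xi)\subset V(\xi)$ and a selection $F(\xi)\in G(\xi)$ with the following properties. The last three are continuous in $(\vartheta,\xi)$, for $\xi\in\inte C$, and $\chi$ vanishes within a uniform distance of $\partial C$.
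\begin{enumerate}
\item[(a)] For every $\xi\in\inte C$ there is a laminate $\nu$ on the graph of $G$, with barycentre above $\xi$, such that
\[
\langle\nu,\chi\Psi_i\rangle\le\eps\ \text{ for all }i,\qquad\langle\nu,\chi\gamma\rangle\le\eps.
\]
Either $\nu$ is a Dirac mass or $\chi=1$ on its support. If $d=1$, all its atoms have the flux $F(\xi)$.
\item[(b)] On the graph of $G$ we have $(1-\chi)\Psi_i\le\eps$.
\item[(c)] Let $z_0$ be on the graph of $G$, and let $\xi\in\inte C$. If $\chi(\xi_0)>0$, some $z\in V$ above $\xi$ has $q(z-z_0)\ge0$ and
\[
\max_i\big\{|\xi-\xi_0|,\ \Psi_i(z)-\Psi_i(z_0),\ \gamma_0(\xi,\sigma-a(\xi_0))-\gamma(z_0)\big\}\le\eps+Kq(z-z_0).
\]
If $\chi(\xi_0)<1$, some $z\in V$ above $\xi$ has $q(z-z_0)\ge0$ and
\[
\max_i\{\mu(z),\Psi_i(z)\}\le\eps+Kq(z-z_0).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
There is $\eps_1\in(0,\eps]$ such that $\Psi_i<\eps/4$ on $V\cap\{\mu\le\eps_1\}$. To see this, argue along a sequence with $\mu(z)\to0$ and $\vartheta$ convergent. If $|\sigma|\to\infty$, then $\Psi_i\to-\infty$ by \eqref{coer}. Otherwise we may suppose that $z\to z_*$, with $\mu(z_*)=0$. Let $(\varphi,v)$ be the limit cut. For $0<t<1$, compatibility gives $z_t\in V$ above $\xi_t=v+t(\xi_*-v)$ with
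\[
\varphi(\xi_t)\le t\,\sigma_t\cdot(\xi_*-v)\le t\,\sigma_*\cdot(\xi_*-v),
\]
the last step being \eqref{bounds}. Letting $t\to1$ we get $\Psi_i(z_*)\le0$, as needed.

Take $\kappa\le\eps_1$ from Lemma \ref{anchor}(b) for $\eps_1$, and $\omega_0$ from Lemma \ref{anchor}(a) for $\kappa/2$. Consider the $\sigma\in V(\xi)$ such that $\Psi_i<\eps/4$ for all $i$ and, if $\omega(\xi)\le\omega_0$, also $\gamma,\mu<\kappa/2$. These sets are nonempty, convex and lower semicontinuous in $(\vartheta,\xi)$. Let $F_0$ be a continuous selection of their closures, and put $F=(1-t)F_0+t\beta$. For a small $t>0$, the graph of $F$ satisfies
\[
\Psi_i\le\eps/2\ \text{ everywhere},\qquad\gamma,\mu\le\kappa\ \text{ where }\omega\le\omega_0.
\]
For $n\ge2/\omega_0$ define $\chi_n=\min\{1,(n\omega-1)^+\}$, $\chi=\chi_{2n}$ and
\[
G=\co\Big(\{F\}\cup\big\{(1-\chi_n)F+\chi_n\big(\tfrac1n\beta+(1-\tfrac1n)\beta_l\big):l\le n\big\}\Big).
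\]

Where $\chi<1$ we have $G=\{F\}$ and $\omega\le\omega_0$. This gives (b). Above $\{\omega\ge1/(2n)\}$, the graph of $G$ is a compact set on which \eqref{central} holds. All the left-hand sides in (c) are bounded above on $V$. So (c) follows from Lemma \ref{anchor}(b),(c), with $K$ depending on $n$.

It remains to obtain (a) for some $n$. If $\omega(\xi)\le\omega_0$, take the Dirac mass at $(\xi,F(\xi))$. For the other points it suffices, by compactness, to consider sequences $n\to\infty$, $\vartheta_n\to\vartheta$ and $\xi_n\to\xi\in O$. Let $T_n$ be the part of the graph of $G$, for $n$ and $\vartheta_n$, on which $\chi_n=1$ and $\gamma\le\eps$. Let $H_n$ be the set of barycentres of laminates on $T_n$.

A point of $\Gamma$ that is a limit of states of $V$ above $O$ is also a limit of states $(\zeta,\beta_l(\zeta))$ with $\zeta\in O$ and $\gamma<\eps$. Each of these is a limit of points of $T_n$. Hence (S2) holds, with $a_n=\frac1n\beta+(1-\frac1n)\beta_1$ taken at $\pi_n$. So there are laminates on $T_n$ whose barycentres lie above $\xi_n$ and tend to $(\xi,F(\xi))$. Since cuts are affine on null segments, they satisfy (a) for large $n$.

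If $d=1$ we choose the laminate more explicitly. Here
\[
V(\zeta)=\Big[\min_{v\in C,\,v\ge\zeta}a(v),\ \max_{v\in C,\,v\le\zeta}a(v)\Big].
\]
One inclusion is Lemma \ref{strict}(a). The other holds because these intervals, with the normals added at the ends of $C$, form a closed lamination convex set containing $\Gamma$. The value $F(\xi)$ is interior to $V(\xi)$. The points $\zeta$ for which it is interior to $V(\zeta)$ form an open interval, at whose ends $(\zeta,F(\xi))\in\Gamma$. Take $\zeta_-<\xi<\zeta_+$ in this interval, near its ends. For large $n$ the two states $(\zeta_\pm,F(\vartheta_n,\xi_n))$ lie in $T_n$ and carry the required laminate.
\end{proof}

Our last lemma produces the auxiliary monotone fields.

\begin{lemma}\label{monotone}
Let $\Phi:\inte C\times\R^d\to\R$ be convex on null segments. Suppose that every fibre meets $\{\Phi\le0\}$ and that, for some constants $\alpha$ and $L\geq1$,
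\begin{equation}\label{normal}
\Phi\ge\gamma_0-\alpha,\qquad\Phi(\xi,\sigma+\bs n)\le\Phi(\xi,\sigma)+L\gamma_0(\xi,\bs n)\quad\text{for all }\bs n\in\R^d.
\end{equation}
Then for all $\kappa,\delta\in(0,1)$ there is a continuous monotone map $m:(1-\delta)C\to\R^d$ with $\Phi(\xi,m(\xi))<\kappa$.
\end{lemma}

\begin{proof}
Being separately convex, $\Phi$ is continuous. We show that, if $\Phi(z_0)\le0$, then $\max\{\Phi,-q(\cdot-z_0)\}$ satisfies the same hypotheses. Only the condition on the fibres needs proof.

Take $z$ above $\xi$ with $\Phi(z)\le0$, and suppose that $q(z-z_0)<0$. For $\eta>0$, the part of $\{\Phi<\eta\}$ above $\xi+[0,\infty)(\xi-\xi_0)$ is connected. On $\{\Phi\le0\}$ the function $q(\cdot-z_0)$ is bounded below, since $\gamma_0\le\alpha$. Let $\bs n$ be a large normal at the exit point of the half-line. Add it to a state of $\{\Phi\le0\}$ above the half-line and very near that point. The result has $\Phi<\eta$ and $q(\cdot-z_0)>0$. So the connected set contains a state $z'$ with $q(z'-z_0)=0$. The point of $[z_0,z']$ above $\xi$ has $\Phi<\eta$ and $q(\cdot-z_0)=0$. Now let $\eta\to0$, using \eqref{coer}.

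Repeating this along a dense sequence in $\inte C$, we obtain a monotone subset of $\{\Phi\le0\}$. Its closure contains the graph of a locally bounded monotone Borel map on $\inte C$. A fine mollification of this map is the required $m$, because $\Phi$ is continuous and convex in $\sigma$.
\end{proof}

\section{Non-monotone variational inequalities with $s$-gradient constraints}\label{sec4}

Let $\bs a:\R^d\times\R\times\R^d\to\R^d$, $\bs b:\Omega\times\R\to\R^d$ and $c:\Omega\times\R\to\R$ be Carath\'eodory functions, that is, measurable in $x$ and continuous in the other variables. We assume only that, for every $R>0$,
\begin{equation}\label{data}
\sup_{|r|,|\xi|\le R}\frac{|\bs a(x,r,\xi)|}{(1+|x|)^{d+s}}\in L^1(\R^d),\qquad\sup_{|r|\le R}\big(|\bs b(x,r)|+|c(x,r)|\big)\in L^1(\Omega).
\end{equation}
For $u,v\in\Ls$ we put
\[
\mathscr A^s(u,v)=\int_{\R^d}\bs a(x,u,D^su)\cdot D^sv+\int_\Omega\big(\bs b(x,u)\cdot D^su+c(x,u)\big)v.
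\]
Source terms are included in $\bs a$ and $c$.

\begin{theorem}\label{VI}
Assume \eqref{g} and \eqref{data}. For every $0<s\le1$ there exists
\begin{equation}\label{vi}
u\in\K:\qquad\mathscr A^s(u,v-u)\ge0\quad\text{for all }v\in\K.
\end{equation}
\end{theorem}

The proof requires two propositions. We freeze the compact part of the operator at a parameter $y\in\K$, by setting
\[
\ell(y,v)=\int_{\R^d\setminus\Omega}\bs a(x,0,D^sy)\cdot D^sv+\int_\Omega\big(\bs b(x,y)\cdot D^sy+c(x,y)\big)v.
\]
By Lemma \ref{compact}, $\ell$ is continuous on $\K\times\K$. The \emph{residual} of a pair $(w,\sigma)\in\K\times L^1(\Omega)^d$ is
\[
\Res_y(w,\sigma)=\sup_{v\in\K}\Big(\int_\Omega\sigma\cdot D^s(w-v)+\ell(y,w-v)\Big),
\]
and it is continuous in $(y,w,\sigma)$. The objects of Section \ref{sec3} now refer to
\[
\pi(x,y)=\big(\bs a(x,y(x),\cdot),C(x)\big).
\]
We write $\Res^\delta_y$ and $\gamma_0^\delta$ when $\K$ and $C$ are replaced by $(1-\delta)\K$ and $(1-\delta)C$. Since $-\sigma\cdot\xi\le\gamma_0(\xi,\sigma)$,
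\begin{equation}\label{shrink}
(1-\delta)\Res_y(w,\sigma)\le\Res_y^\delta(w,\sigma)+\delta\Big(\int_\Omega\gamma_0(D^sw,\sigma)+\max_{\K\times\K}|\ell|\Big).
\end{equation}

By a \emph{family} $(w_y,\sigma_y)_{y\in\K}$ we mean two things: a map $y\mapsto w_y\in\K$ which is continuous into the Banach space $\Ls$, and a Carath\'eodory function $\sigma_y(x)$ dominated by an integrable function of $x$. By uniform continuity, $D^sw_y(x)$ also has a Carath\'eodory version, with values in $C(x)$. We write $z_y=(D^sw_y,\sigma_y)$.

\begin{proposition}\label{approx}
Let $f_i(x,y,z)$, $1\le i\le N$, be Carath\'eodory functions on $\Omega\times\K\times(B_{g^*}\times\R^d)$ with $|f_i|\le\alpha(x)+L|\sigma|$, where $\alpha\in L^1(\Omega)$. Suppose that the following holds for a.e. $x$, all $y$ and all $\xi\in C(x)$:
\begin{enumerate}
\item[(i)] each $f_i$ satisfies the second inequality in \eqref{normal};
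\item[(ii)] there is a laminate $\nu$ in $C(x)\times\R^d$, with barycentre above $\xi$ and with $\gamma_0\le\alpha(x)$ on its support, such that $\langle\nu,f_i\rangle\le0$ for all $i$;
\item[(iii)] if $d=1$, all the atoms of $\nu$ have the flux $F(x,y,\xi)$, for a Carath\'eodory function $F$.
\end{enumerate}
Then for every $\eta>0$ there is a family such that, for all $y$ and $i$,
\[
\Res_y(w_y,\sigma_y)\le\eta,\qquad\int_\Omega f_i(x,y,z_y)\le\eta.
\]
\end{proposition}

\begin{proof}
Fix small $\kappa,\delta>0$.

\emph{Step 1: a monotone field.} For $\xi\in\inte C$ let
\[
\Phi(z)=\max\Big\{0,\ \gamma_0(z)-\alpha,\ \inf_\nu\max_i\langle\nu,f_i\rangle\Big\}.
\]
Here $\nu$ runs over the laminates in $C\times\R^d$ with barycentre $z$, and with constant flux if $d=1$. Contracting $\nu$ towards $z$, we may restrict to laminates above $\inte C$. Translating these shows that $\Phi$ is upper semicontinuous in $z$ and in the data $((f_i),C,\alpha)$, with locally uniform convergence of the $f_i$.

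Let $d\ge2$. Then $\Phi$ satisfies the hypotheses of Lemma \ref{monotone}. For fixed data, that lemma gives a monotone field on $(1-\delta/2)C$, which also serves on $(1-\delta)C$ for all nearby data. Since $\Phi$ is convex in $\sigma$, we can combine these fields by a locally finite partition of unity on the metric space of data. We obtain a Carath\'eodory field $m(x,y,\xi)$, monotone in $\xi\in(1-\delta)C(x)$, with $\Phi(\xi,m)<\kappa$.

If $d=1$, take $m(\xi)=\max\{F(\xi'):\xi'\in C,\ \xi'\le\xi\}$. The state $(\xi,m(\xi))$ lies between two states with the same flux. The left one is on the graph of $F$. The right one is on that graph too, or is obtained from its right end by adding a normal. So $\Phi(\xi,m(\xi))=0$.

In both cases $|m|\le(\alpha+\kappa)/(\delta g_*)$ on $(1-\delta)C$, by \eqref{coer}.

\emph{Step 2: a monotone problem.} For each $y$ there is $w_y\in(1-\delta)\K$ such that
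\[
\int_\Omega m(x,y,D^sw_y)\cdot D^s(w_y-v)+\kappa\int_{\R^d}D^sw_y\cdot D^s(w_y-v)+\ell(y,w_y-v)\le0
\]
for all $v\in(1-\delta)\K$. This is the usual argument for monotone operators \cite{HS}: solve on finite dimensional convex subsets, and pass to the limit by Minty's device and Lemma \ref{compact}. By strong monotonicity, $w_y$ is unique and $y\mapsto D^sw_y$ is continuous into $L^2$. So $\sigma_y=m(x,y,D^sw_y)$ is continuous into $L^1$. By \eqref{shrink},
\begin{equation}\label{step2}
\Res_y(w_y,\sigma_y)<M(\kappa+\delta),\qquad\int_\Omega\Phi(x,y,z_y)<2\kappa|\Omega|,
\end{equation}
with $M$ independent of $\kappa$ and $\delta$.

Replace $(w_y,\sigma_y)$ by an interpolation of finitely many of its values, using a fine partition of unity on $\K$. This gives a family with $w_y\in(1-\delta)\K$. It still satisfies \eqref{step2}, by upper semicontinuity, Fatou's lemma and the compactness of $\K$.

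\emph{Step 3: oscillations for a fixed parameter $y_0$.} Let $Q$ be the open unit cube. For a.e. $x$ there are $\phi\in C_c^\infty(Q)$ and a divergence-free $\tau\in C_c^\infty(Q)^d$ such that $D^sw_{y_0}(x)+D\phi\in\inte C(x)$ and
\[
\int_Qf_i\big(x,y_0,z_{y_0}(x)+(D\phi,\tau)(x')\big)\,dx'<\Phi(x,y_0,z_{y_0}(x))+\kappa\quad\text{for all }i.
\]
This is the standard realisation of a laminate. For a splitting in a null direction $(\xi,\sigma)$, choose a unit vector $e\perp\sigma$ with $\xi\in\R e$. This is possible because $d\ge2$ or $\sigma=0$. Let $\psi(x')=k^{-1}\zeta(x')\Theta(ke\cdot x')$, with $k$ large, a cut-off $\zeta$ and a smoothed periodic sawtooth $\Theta$. Take $\phi=(\xi\cdot e)\psi$ and $\tau=(D\psi\cdot e)\sigma-(D\psi\cdot\sigma)e$. Then repeat in the open sets where $(D\phi,\tau)$ is constant.

The pairs $(\phi,\tau)$ can be chosen in a countable set. So there are finitely many disjoint compact sets $S_l\subset\Omega$, on each of which one pair $(\phi^l,\tau^l)$ works, such that $\alpha+L|\sigma_{y_0}|$ has a very small integral outside $S=\bigcup S_l$. Extend the pairs periodically. On the cubes of the lattice $k^{-1}\mathbb Z^d$ that meet $S_l$, put $\phi_k=k^{-1}\phi^l(kx)$ and $\tau_k=\tau^l(kx)$. Elsewhere put zero. The part of these cubes outside $S$ has measure tending to zero.

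Apply Lemma \ref{insert} with a small tolerance, and average the periodic integrands. After discarding finitely many $k$, we have Lipschitz functions $\psi_k\to0$ uniformly and divergence-free fields $\tau_k\to0$ weakly$^*$ in $L^\infty$. They are all supported in one compact subset of $\Omega$, and
\[
|D^sw_{y_0}+D\psi_k|\le(1-\theta)g,\qquad\int_\Omega f_i\big(x,y_0,z_{y_0}+(D\psi_k,\tau_k)\big)<4\kappa|\Omega|.
\]

\emph{Step 4: gluing in the parameter.} The pairs $(D\psi_k,\tau_k)$ are uniformly bounded. By dominated convergence, $y_0$ has a neighbourhood $U$ such that, for all $k$, we have $|D^sw_y+D\psi_k|\le(1-\theta/2)g$ for $y\in U$, and
\[
\int_\Omega\overline f_{ik}<5\kappa|\Omega|,\qquad\text{where }\ \overline f_{ik}(x)=\sup_{y\in U}f_i\big(x,y,z_y+(D\psi_k,\tau_k)\big).
\]
Cover $\K$ by finitely many such sets $U_j$, with corresponding $\psi_k^j$, $\tau_k^j$ and $\overline f{}^j_{ik}$. Let $\varrho_j$ be a subordinate partition of unity. The functions $\overline f{}^j_{ik}$ are dominated, so along a subsequence they converge weakly in $L^1$ as $k\to\infty$.

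Divide $\R/\mathbb Z$ into consecutive arcs of lengths $\varrho_j(y)$. Mollify their characteristic functions at scale $\eps$ and evaluate them at $nx_1$. This gives a partition of unity $\zeta_j(x,y)$. Define the family
\[
\widetilde w_y=w_y+E\Big(\sum_j\zeta_j\psi_k^j\Big),\qquad\widetilde\sigma_y=\sigma_y+\sum_j\zeta_j\tau_k^j.
\]

Let $k\to\infty$ with $\eps$ and $n$ fixed. By Lemma \ref{transfer}, both $\widetilde w_y-w_y$ and $D^s\widetilde w_y-\sum_j\zeta_j(D^sw_y+D\psi_k^j)$ tend to zero uniformly in $(x,y)$. In particular $\widetilde w_y\in\K$ for large $k$. Also
\[
\int_\Omega\zeta_j\tau_k^j\cdot D^sv=-\int_\Omega(I_{1-s}*v)\,D\zeta_j\cdot\tau_k^j\longrightarrow0
\]
uniformly in $v,y\in\K$, by compactness. So the change in the residual tends to zero uniformly in $y$.

Outside periodic layers of relative width $O(\eps)$, one of the $\zeta_j$ equals $1$. There $f_i(x,y,\widetilde z_y)\le\overline f{}^j_{ik}$, up to an error that tends to zero in $L^1$. The integrands have a majorant in $L^1$ independent of $k$, $n$ and $\eps$. As $n\to\infty$, $\zeta_j(\cdot,y)$ tends weakly$^*$ to $\varrho_j(y)$, uniformly in $y$. Therefore
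\[
\varlimsup_{\eps\to0}\ \varlimsup_{n\to\infty}\ \varlimsup_{k\to\infty}\ \sup_{y\in\K}\int_\Omega f_i(x,y,\widetilde z_y)\le5\kappa|\Omega|.
\]
Since $\kappa$ and $\delta$ were arbitrary, the proof is complete.
\end{proof}

In this proof the set of parameters $y$ was used only as a compact metric space. So the proposition also holds, with the same parameters, for the threshold $(1-\delta)g$.

A \emph{system} $\Sigma$ is a finite list of cuts
\[
\Psi_i(x,y,z)=\varphi_i(x,y,\xi)-\sigma\cdot\big(\xi-D^sv_{i,y}(x)\big)
\]
which is compatible with $\pi(x,y)$ for a.e. $x$ and all $y\in\K$. We require the coefficients of $\varphi_i$ to be Carath\'eodory and dominated by an integrable function. We also require $y\mapsto v_{i,y}$ to be continuous into $\Ls$, with values in $(1-\delta)\K$ for some $\delta>0$. To each cut we attach the functional
\[
J_i(u)=\int_\Omega\varphi_i(x,u,D^su)+\ell(u,u-v_{i,u}),
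\]
in which $u$ is also the value of the parameter. It is continuous on $\K$, because $\varphi_i$ is affine in $\xi$. So the sets
\[
X_\eta(\Sigma)=\{u\in\K:J_i(u)\le\eta\text{ for all }i\}
\]
are compact.

Fix a sequence $v^l\in\bigcup_{0<\delta<1}(1-\delta)\K$ whose gradients $p^l=D^sv^l$ are dense in $D^s\K$ for the norm of $L^1(\R^d)$. Let $\mathscr G_j$ be the set of $u\in\K$ for which there are measurable $\chi:\Omega\to[0,1]$ and $p:\Omega\to B_{g^*}$ such that, for all $l\le j$,
\begin{gather}
\int_\Omega\big(\chi\,\bs a(x,u,p)+(1-\chi)\bs a(x,u,p^l)\big)\cdot(D^su-p^l)+\ell(u,u-v^l)<\frac1j,\label{G1}\\
\int_\Omega\chi\,(p-p^l)\cdot(p-D^su)<\frac1j.\label{G2}
\end{gather}
For fixed $\chi$ and $p$ the left-hand sides are continuous in $u$, so $\mathscr G_j$ is open in $\K$.

\begin{proposition}\label{step}
Let $\Sigma$ be a system, $\eta>0$ and $j\ge1$. Then $X_\eta(\Sigma)\ne\emptyset$. Moreover, there are a system $\Sigma'$ and $\eta'>0$ such that
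\[
X_{\eta'}(\Sigma')\subset X_\eta(\Sigma)\cap\mathscr G_j.
\]
\end{proposition}

\begin{proof}
Let $\eps>0$ be small. The constants $M$ below do not depend on it. By \eqref{bounds} there is $\alpha\in L^1(\Omega)$ which bounds from above, on $V$ and for all $y$, the functions $\gamma_0$, $\Psi_i$ and $(a(p^l)-\sigma)\cdot(\xi-p^l)$.

Regard $\vartheta(x,\cdot)=(\pi,\Psi_1,\dots,\Psi_N)(x,\cdot)$ as a measurable function of $x$, with values in a separable space of continuous maps on $\K$. Lusin's theorem gives a compact set $\Omega'\subset\Omega$, with $\int_{\Omega\setminus\Omega'}\alpha<\eps$, such that $\vartheta(\Omega'\times\K)$ is a compact set of compatible tuples. For $x\in\Omega'$ take $K,\chi,G,F$ from Proposition \ref{core}. For $x\notin\Omega'$ put $\chi=0$, $F=a$ and $G=\{a\}$.

\emph{Step 1: a family on the graph of $G$.} For small $\delta>0$, apply Proposition \ref{approx}, with the threshold $(1-\delta)g$, to the functions
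\[
\min_{\sigma'\in G(\xi)}\gamma_0^\delta(\xi,\sigma-\sigma'),\qquad\chi\Psi_i-\eps,\qquad\chi\gamma-\eps,
\]
extended in $\xi$ by projection onto $(1-\delta)C$. Since $\chi$ vanishes near $\partial C$, we have $\chi|\bs n|\le L\gamma_0^\delta(\xi,\bs n)$ for some $L$. Together with the subadditivity of $\gamma_0^\delta$, this gives (i). Conditions (ii) and (iii) follow from Proposition \ref{core}(a).

Let $\eta_1$ be the tolerance used there. Replace $\sigma_y(x)$ by the unique minimiser of $\gamma_0^\delta(D^sw_y,\sigma_y-\sigma')+\eta_1|\sigma'|^2$ over $\sigma'\in G(D^sw_y)$. The result is again a family. As $\eta_1\to0$, the integral of $\gamma_0^\delta(D^sw_y,\sigma_y-\sigma')$ tends to zero uniformly in $y$. This integral controls both the increase of $\Res^\delta_y$ and $\int_\Omega\chi|\sigma_y-\sigma'|$.

Using \eqref{shrink}, and choosing first $\delta$ and then $\eta_1$, we conclude the following. For every $r>0$ there is a family with $w_y\in(1-\delta)\K$ and $z_y$ on the graph of $G$, such that
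\begin{equation}\label{family}
\Res_y(w_y,\sigma_y)\le r,\qquad\int_\Omega\chi_y\Psi_i(z_y)\le M\eps,\qquad\int_\Omega\chi_y\gamma(z_y)\le M\eps,
\end{equation}
where $\chi_y=\chi(D^sw_y)$. It is essential that $K$ was fixed before $r$.

By Schauder's theorem there is $u\in\K$ with $w_u=u$. By \eqref{family} and Proposition \ref{core}(b),
\[
J_i(u)\le\Res_u(u,\sigma_u)+\int_\Omega\Psi_i(z_u)\le r+M\eps.
\]
Hence $X_\eta(\Sigma)\neq\emptyset$.

\emph{Step 2: the new system.} Put $p_y=D^sw_y$. Let $e(x)=M\eps$ on $\Omega'$ and $e(x)=\alpha(x)$ elsewhere, and let $K'=M(1+K)$. We claim that, for $M$ large, above every $\xi\in\inte C(x)$ there is $z\in V$ at which all the quantities
\begin{gather*}
\Psi_i(z)-\chi_y\Psi_i(z_y),\\
\big(\chi_ya(p_y)+(1-\chi_y)a(p^l)-\sigma\big)\cdot(\xi-p^l)-\chi_y\gamma(z_y),\\
\chi_y(p_y-p^l)\cdot(p_y-\xi),
\end{gather*}
with $i\le N$ and $l\le j$, are at most $e(x)+K'q(z-z_y)$.

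For $x\in\Omega'$, take the two states of Proposition \ref{core}(c) with $z_0=z_y$, and combine them with weights $\chi_y$ and $1-\chi_y$. The claim follows because all the expressions are affine in $\sigma$, because
\[
(a(p_y)-\sigma)\cdot(\xi-p^l)\le\gamma_0(\xi,\sigma-a(p_y)),\qquad(a(p^l)-\sigma)\cdot(\xi-p^l)\le\frac{\mu(z)}{\rho(p^l)},
\]
and because $\rho(p^l)$ has a positive lower bound. For $x\notin\Omega'$, take any $z\in V$ with $q(z-z_y)\ge0$, which exists by Lemma \ref{strict}(a).

The function $-q(z-z_y)=\sigma_y\cdot(\xi-p_y)-\sigma\cdot(\xi-p_y)$ is a cut. Its functional is
\[
\int_\Omega\sigma_u\cdot D^s(u-w_u)+\ell(u,u-w_u)\ge-r.
\]
Subtract $e+K'q(z-z_y)$ from each of the quantities above. Divide by $1+K'$ in the first two lines and by $K'$ in the third. We obtain cuts whose test functions are, respectively,
\[
\frac{v_{i,y}+K'w_y}{1+K'},\qquad\frac{v^l+K'w_y}{1+K'},\qquad w_y.
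\]
By the claim, they form a system $\Sigma'$.

Take $r=\eps/K'$, and let $u\in X_0(\Sigma')$. By \eqref{family}, the numbers $J_i(u)$ are at most $M\eps$. So are the left-hand sides of \eqref{G1} and \eqref{G2}, with $\chi=\chi_u$ and $p=p_u$. Thus, if $\eps$ was chosen small enough, $X_0(\Sigma')$ lies in the open set $\mathscr G_j\cap\bigcap_i\{J_i<\eta\}$. By compactness, so does $X_{\eta'}(\Sigma')$ for some $\eta'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VI}]
Start with the empty system and apply Proposition \ref{step} for $j=1,2,\dots$. We obtain a decreasing sequence of nonempty compact sets, and hence a point $u\in\bigcap_j\mathscr G_j$. Let $\chi_j$ and $p_j$ be the functions that show $u\in\mathscr G_j$. By \eqref{G2}, for $l\le j$,
\[
\int_\Omega\chi_j|p_j-D^su|^2\le\frac1j+2g^*\|p^l-D^su\|_{L^1(\Omega)}.
\]
So the left-hand side tends to zero. By \eqref{data}, it follows that
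\[
\chi_j\big(\bs a(x,u,p_j)-\bs a(x,u,D^su)\big)\longrightarrow0\quad\text{in }L^1(\Omega)^d.
\]
Let $\chi$ be a weak$^*$ limit point of $(\chi_j)$. Passing to the limit in \eqref{G1}, we get
\[
\int_\Omega\big(\chi\,\bs a(x,u,D^su)+(1-\chi)\bs a(x,u,D^sv)\big)\cdot D^s(u-v)+\ell(u,u-v)\le0
\]
for every $v=v^l$, and by density for every $v\in\K$. Replace $v$ by $u+t(v-u)$, divide by $t$ and let $t\to0^+$. The result is \eqref{vi}.
\end{proof}

\section{Existence of transport potentials and densities}\label{sec5}

We now look for a pair $(u,\lambda)\in\Ls\times L^\infty(\R^d)'$ such that
\begin{subequations}\label{ml}
\begin{align}
&\mathscr A^s(u,v)+\langle\lambda,D^su\cdot D^sv\rangle=0\quad\text{for all }v\in\Ls,\label{mla}\\
&|D^su|\le g\ \text{ a.e. in }\R^d,\qquad\lambda\ge0,\qquad\lambda(|D^su|-g)=0\ \text{ in }L^\infty(\R^d)'.\label{mlb}
\end{align}
\end{subequations}
This is the notion of solution of \cite{ARS}. When $s=1$, $\R^d$ is replaced by $\Omega$ here and in the proof below.

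\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\ge1$, be any bounded open set, and let $0<s\le1$. Suppose that $g$ satisfies \eqref{g} and that $\bs a$, $\bs b$, $c$ are Carath\'eodory functions satisfying \eqref{data}. Then \eqref{ml} has a solution $(u,\lambda)$, and $u$ solves the variational inequality \eqref{vi}.
\end{theorem}

\begin{proof}
Let $u$ be given by Theorem \ref{VI}. We use the separation argument of convex programming. Consider the pairs $(\phi,t)\in L^\infty(\R^d)\times\R$ such that
\[
\phi\ge\tfrac12(|D^sv|^2-g^2)\quad\text{and}\quad t\ge\mathscr A^s(u,v-u)\qquad\text{for some }v\in\Ls.
\]
They form a convex set. By \eqref{vi}, it does not meet the open cone $\{\operatorname{ess\,sup}\phi<0,\ t<0\}$. The Hahn--Banach theorem gives a charge $\lambda\ge0$ and a number $\lambda_0\ge0$, not both zero, with
\begin{equation}\label{lagr}
\tfrac12\langle\lambda,|D^sv|^2-g^2\rangle+\lambda_0\,\mathscr A^s(u,v-u)\ge0\quad\text{for all }v\in\Ls.
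\end{equation}
Taking $v=0$ and using $g\ge g_*$, we see that $\lambda_0\ne0$. We normalise $\lambda_0=1$.

Taking $v=u$ gives $\langle\lambda,g^2-|D^su|^2\rangle=0$. So $u$ minimises the left-hand side of \eqref{lagr}, and differentiation yields \eqref{mla}. Finally, for $\phi\in L^\infty(\R^d)$,
\[
\big|\langle\lambda,(g-|D^su|)\phi\rangle\big|\le g_*^{-1}\|\phi\|_\infty\langle\lambda,g^2-|D^su|^2\rangle=0,
\]
which completes \eqref{mlb}.
\end{proof}

In the linear case we recover \cite[Theorem 4.1]{ARS}, now without hypothesis \eqref{sign}.

\begin{corollary}\label{linear}
Assume \eqref{g}, and let $0<s\le1$ and $1\le p_1,q_1\le\infty$. Let $A\in L^{p_1}(\R^d)^{d\times d}$ be arbitrary, and let $\bs f\in L^{q_1}(\R^d)^d$, $\bs b,\bs d\in L^1(\Omega)^d$ and $c,f\in L^1(\Omega)$. Then there is a pair $(u,\lambda)\in\Ls\times L^\infty(\R^d)'$ which satisfies \eqref{mlb} and, for all $v\in\Ls$,
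\begin{multline*}
\int_{\R^d}AD^su\cdot D^sv+\int_\Omega\bs d\,u\cdot D^sv+\int_\Omega(\bs b\cdot D^su+cu)v+\langle\lambda,D^su\cdot D^sv\rangle\\
=\int_\Omega fv+\int_{\R^d}\bs f\cdot D^sv.
\end{multline*}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the functions $A\xi+\bs dr-\bs f$, $\bs b$ and $cr-f$. They satisfy \eqref{data}, because $(1+|x|)^{-d-s}$ belongs to every $L^p(\R^d)$, $1\le p\le\infty$.
\end{proof}

\begin{remark}\label{example}
Without \eqref{sign}, neither minimisation nor the weak stability property of \cite[Theorem 4.2]{ARS} is available. Take $d=s=1$, $\Omega=(0,1)$, $g=1$, $A=-1$, $c=1$ and $\bs b=\bs d=\bs f=0$. Let $f\in C_c^\infty(\Omega)$ be nonzero, with $|f'|<1$.

There are sawtooth functions $u_n\in\K$ with $|u_n'|=1$ a.e. and $u_n\to f$ uniformly. The pair $(u_n,1)$ solves the problem with source $u_n$. But the limit $f$ is not a potential for the source $f$: its multiplier would vanish, and this would force $f''=0$. Likewise, the energy $\frac12\int_\Omega\big((v-f)^2-|v'|^2\big)$ has infimum $-\frac12$ on $\K$, which is not attained, and every minimising sequence tends to $f$. Corollary \ref{linear} nevertheless provides a solution.
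\end{remark}

\begin{remark}
The only structural restriction left in Theorem \ref{main} is that the lower order term is affine in $D^su$, as it is in \cite{ARS}. We use this for the continuity of $\ell$, and we do not know whether it can be removed. The theorem asserts neither uniqueness nor further regularity of $(u,\lambda)$.
\end{remark}

\end{document}
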